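\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Nonlinear Brascamp--Lieb inequalities]{Some nonlinear Brascamp--Lieb inequalities via a single change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brascamp--Lieb inequalities, Loomis--Whitney inequality, factorisation}
\subjclass[2020]{26D15; 44A12}

\begin{abstract}
We give a short proof of the nonlinear Brascamp--Lieb inequality of Bennett and Bez, with an explicit neighbourhood and constant. It uses H\"older's inequality once, followed by one explicit change of variables. There is no induction-on-scales and no integration along fibres, and the linear inequality is not assumed.
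\end{abstract}
\maketitle

\section{Introduction}

Our aim in this note is to give an elementary proof of the main theorem of Bennett and Bez \cite{BB}. The argument draws on ideas of Carbery, H\"anninen and Valdimarsson \cite{CHV} and of Koch and Steinerberger \cite{KS}.

Let $m\geq 2$ and $1\leq d_1,\ldots,d_m<d$. Given submersions $B_j$ from a neighbourhood of $x_0\in\R^d$ to $\R^{d_j}$, we are concerned with inequalities of the form
\begin{equation}\label{e:BL}
\int_U\prod_{j=1}^m f_j(B_j(x))^{\frac1{m-1}}\,\dd x\leq C\prod_{j=1}^m\bigg(\int_{\R^{d_j}}f_j\bigg)^{\frac1{m-1}}.
\end{equation}
Here $U$ is a neighbourhood of $x_0$, and the $f_j$ are nonnegative integrable functions, for which we always take Borel representatives. The derivatives $L_j=\dd B_j(x_0)$ are required to be transversal, in the sense that
\begin{equation}\label{e:directsum}
\bigoplus_{j=1}^m\ker L_j=\R^d.
\end{equation}
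For coordinate projections, \eqref{e:BL} goes back to Loomis and Whitney \cite{LW} when $m=d$, and is contained in work of Finner \cite{Finner} in general.

Following \cite{BB}, we write $X_j(L_j)$ for the wedge product of the rows of $L_j$ and $\star$ for the Hodge star, and we measure the transversality of $\mathbf L=(L_j)$ by
\[
D(\mathbf L)=\bigg|\star\bigwedge_{j=1}^m\star X_j(L_j)\bigg|.
\]
The result to be proved is \cite[Theorem 1.3]{BB}, which we state with the constant that our argument provides.

\begin{theorem}\label{t:main}
Let $\beta,\varepsilon,\kappa>0$. There is a radius $r>0$, depending only on $\beta,\varepsilon,\kappa$ and $d$, with the following property. Let $W\subseteq\R^d$ be an open ball centred at $x_0$, and for $1\leq j\leq m$ let $B_j:W\to\R^{d_j}$ be a submersion with $\|B_j\|_{C^{1,\beta}}\leq\kappa$. Assume that the maps $L_j=\dd B_j(x_0)$ satisfy \eqref{e:directsum} and $D(\mathbf L)\geq\varepsilon$. Then
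\begin{equation}\label{e:main}
\int_{\R^d}\prod_{j=1}^m f_j(B_j(x))^{\frac1{m-1}}\psi(x)\,\dd x
\leq 4^d\|\psi\|_\infty\,\varepsilon^{-\frac1{m-1}}\prod_{j=1}^m\bigg(\int_{\R^{d_j}}f_j\bigg)^{\frac1{m-1}}
\end{equation}
for every cutoff function $\psi$ supported in $U=\{x\in W:|x-x_0|<r\}$ and all nonnegative $f_j\in L^1(\R^{d_j})$.
\end{theorem}

We use the smoothness hypothesis only through the operator norm bounds
\begin{equation}\label{e:smooth}
\|L_j\|\leq\kappa,\qquad \|\dd B_j(x)-L_j\|\leq\kappa|x-x_0|^\beta\quad(x\in W).
\end{equation}
The convention $d_j<d$, which comes from \cite{BB}, serves only to ensure that $m\leq d$. Without it the proof is the same, and $r$ depends on $m$ as well.

Some comments on earlier proofs are in order. Bennett, Carbery and Wright \cite{BCW} treated the Loomis--Whitney case $m=d$ for $C^3$ maps by Christ's method of refinements \cite{Ch}. The proof in \cite{BB} develops the induction-on-scales argument of Bejenaru, Herr and Tataru \cite{BHT}, and requires the linear inequality together with a decomposition into parallelepipeds separated by pigeonholed buffer zones. A more delicate induction-on-scales handles arbitrary Brascamp--Lieb data \cite{BBBCF}.

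The simplest earlier arguments that we know of are those of \cite{KS} and \cite{CHV}, and we borrow from both. Koch and Steinerberger treat $m=3$ by applying the Cauchy--Schwarz inequality and then identifying the pairs of points on a common fibre of one map with points in the product of the other two target spaces. Our change of variables extends this identification to all $m$. Carbery, H\"anninen and Valdimarsson obtain the nonlinear Loomis--Whitney inequality, with essentially the best constant, by factorisation; see \cite[Section 1]{BBBCF} for the wider scope of their method. They parametrise the fibres of the $B_j$ by flows, integrate a dual function along these flows in turn, and write that function as a telescoping product of quotients of the resulting integrals. The factors are then estimated by the coarea formula and by changing variables through the composed flows. \emph{The telescoping device used below is theirs.} Chains of points like ours also occur in the method of refinements and in a counting lemma of Katz and Tao \cite[Lemma 2.1]{KT}.

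What is new here is that the geometry of the fibres can be removed from the argument altogether. We integrate over preimages of cubes, so there are no flows to construct and no coarea formula, and the dimensions of the kernels play no role. We start the recursion from $f_1$, so there is no dual function. Most importantly, the family of composed flows is replaced by one map $\Psi$, whose components are just values of the $B_j$ and their differences. Under the hypotheses of Theorem \ref{t:main}, the vector fields generating the flows are only H\"older continuous, which makes uniform control of the composed flows awkward. By contrast $\Psi$ is as smooth as the $B_j$, and the uniformity of $r$ comes from the mean value inequality.

\subsection*{Organisation of the paper}
Section \ref{s:outline} motivates the argument in three dimensions. In Section \ref{s:reduction} we deduce Theorem \ref{t:main} from a proposition about measurable maps, which is proved in Section \ref{s:proof}. A determinant is evaluated in Appendix \ref{a:det}.

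\section{An outline of the proof of Theorem \ref{t:main}}\label{s:outline}

The calculation in this section is formal, and nothing later depends on it. Take $d=m=3$, write $F_j=f_j\circ B_j$, and let
\[
G(v)=\int_U F_1(u)\,\delta(B_2(v)-B_2(u))\,\dd u
\]
be the mass of $F_1$ on the fibre of $B_2$ through $v$. By the Cauchy--Schwarz inequality,
\[
\bigg(\int_U(F_1F_2F_3)^{\frac12}\bigg)^2\leq\bigg(\int_U\frac{F_1}{G}\,F_2\bigg)\bigg(\int_U GF_3\bigg).
\]
The first factor is at most $\int f_2$, because $F_1/G$ has unit mass on each fibre. The second is the integral over $U^2$ of $(f_1\otimes\delta\otimes f_3)\circ\Psi$, where
\[
\Psi(u,v)=(B_1(u),\,B_2(v)-B_2(u),\,B_3(v)).
\]
For the coordinate projections this is the invertible linear map
\[
(u,v)\mapsto(u_2,\,u_3,\,v_1-u_1,\,v_3-u_3,\,v_1,\,v_2).
\]
It remains a change of variables after a small $C^1$ perturbation, and so the second factor is at most a constant multiple of $\int f_1\int f_3$.

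For general $m$ we insert one such quotient for each of $B_2,\ldots,B_{m-1}$. To avoid singular measures we take the $f_j$ to be step functions, and use preimages of cubes in place of fibres.

\section{Reduction to a statement about measurable maps}\label{s:reduction}

Counting dimensions in \eqref{e:directsum} gives
\begin{equation}\label{e:N}
d_1+\cdots+d_m=(m-1)d=:N.
\end{equation}
Given maps $B_j:U\to\R^{d_j}$, define $\Psi_{\mathbf B}:U^{m-1}\to\R^{d_1}\times\cdots\times\R^{d_m}=\R^N$ by
\begin{equation}\label{e:Psi}
\Psi_{\mathbf B}(x_1,\ldots,x_{m-1})=\Big(B_1(x_1),\ \big(B_j(x_j)-B_j(x_{j-1})\big)_{j=2}^{m-1},\ B_m(x_{m-1})\Big).
\end{equation}
Here each $x_j$ is a point of $U$, so the domain also lies in $\R^N$. When $m=2$, lists and products indexed by $2\leq j\leq m-1$ are empty.

\begin{proposition}\label{p:main}
Assume \eqref{e:N}. Let $U\subseteq\R^d$ be a bounded Borel set and let $B_j:U\to\R^{d_j}$ be Borel maps. Suppose that, for some $0<K<\infty$,
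\begin{equation}\label{e:K}
\int_{U^{m-1}}h\circ\Psi_{\mathbf B}\leq K\int_{\R^N}h
\end{equation}
for all nonnegative Borel functions $h$. Then \eqref{e:BL} holds with $C=2^dK^{\frac1{m-1}}$.
\end{proposition}

To apply this we need the following identity, which is checked in Appendix \ref{a:det}.

\begin{lemma}\label{l:det}
If the $L_j$ are linear surjections satisfying \eqref{e:directsum}, then $|\det\Psi_{\mathbf L}|=D(\mathbf L)$.
\end{lemma}

\subsection*{Deduction of Theorem \ref{t:main} from Proposition \ref{p:main}}
Choose $r>0$ so that
\[
(2\kappa)^Nr^\beta\leq\varepsilon/2.
\]
Since $N\leq d^2$, this can be done in terms of $\beta,\varepsilon,\kappa$ and $d$ alone.

The map \eqref{e:Psi} depends linearly on $\mathbf B$. It is $2\lambda$-Lipschitz whenever every $B_j$ is $\lambda$-Lipschitz, being the sum of two maps in each of which every variable occurs once. By \eqref{e:smooth} and the convexity of $U$, we therefore have $\|\Psi_{\mathbf L}\|\leq2\kappa$, and $\Psi_{\mathbf B}-\Psi_{\mathbf L}$ is $2\kappa r^\beta$-Lipschitz on $U^{m-1}$.

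By Lemma \ref{l:det}, the singular values of $\Psi_{\mathbf L}$ have product at least $\varepsilon$, so that $\|\Psi_{\mathbf L}^{-1}\|\leq(2\kappa)^{N-1}/\varepsilon$. Thus $\Psi_{\mathbf L}^{-1}\circ\Psi_{\mathbf B}$ differs from the identity by a $\frac12$-Lipschitz map. It follows that the $C^1$ map $\Psi_{\mathbf B}$ is injective on $U^{m-1}$, with
\[
|\det\dd\Psi_{\mathbf B}|\geq2^{-N}|\det\Psi_{\mathbf L}|\geq2^{-N}\varepsilon.
\]
The change of variables formula gives \eqref{e:K} with $K=2^N/\varepsilon$. Proposition \ref{p:main} now yields \eqref{e:BL} with $C=4^d\varepsilon^{-\frac1{m-1}}$, and hence \eqref{e:main}.\qed

\section{Proof of Proposition \ref{p:main}: Telescoping}\label{s:proof}

\subsection*{Step I: Step functions}
A nonnegative integrable function is a countable positive combination of indicator functions of sets of finite measure. Cover each of these sets by countably many half-open dyadic cubes of almost the same total measure. This produces a pointwise majorant, with integral as close as we wish to the original one, which is a countable positive combination of indicator functions of dyadic cubes. By monotone convergence we may therefore assume that each $f_j$ is a finite combination of this kind.

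Let $\mathcal Q_j$ be the partition of $\R^{d_j}$ into dyadic cubes of sidelength $\ell$, where $\ell$ is so small that every $f_j$ is constant on each cube of $\mathcal Q_j$. Then
\begin{equation}\label{e:S}
S_j:=\sum_{Q\in\mathcal Q_j}\sup_Qf_j=\ell^{-d_j}\int_{\R^{d_j}}f_j.
\end{equation}

\subsection*{Step II: H\"older's inequality}
The sets $B_j^{-1}(Q)$ with $Q\in\mathcal Q_j$ form a countable partition of $U$. We call them $j$-cells, and write $x'\sim_jx$ if $x'$ and $x$ lie in the same $j$-cell. Put $F_j=f_j\circ B_j$, and define bounded functions on $U$ by
\begin{equation}\label{e:G}
G_1=F_1,\qquad G_j(x)=\int_U\mathbf 1_{x'\sim_jx}\,G_{j-1}(x')\,\dd x'\quad(2\leq j\leq m-1).
\end{equation}
Let $w_j=G_{j-1}/G_j$ where $G_j>0$, and $w_j=0$ elsewhere. On each $j$-cell, $G_j$ is constant and equal to the integral of $G_{j-1}$ over that cell. Hence $w_j$ has integral at most $1$ over each $j$-cell, and so
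\[
\int_Uw_jF_j\leq S_j.
\]
Moreover $G_{j-1}=w_jG_j$ almost everywhere, since $G_{j-1}$ vanishes almost everywhere on any $j$-cell where $G_j=0$. Therefore $F_1=w_2\cdots w_{m-1}G_{m-1}$ and
\[
F_1\cdots F_m=(G_{m-1}F_m)\prod_{j=2}^{m-1}(w_jF_j)
\]
almost everywhere. There are $m-1$ bracketed factors on the right, and H\"older's inequality gives
\begin{equation}\label{e:holder}
\bigg(\int_U(F_1\cdots F_m)^{\frac1{m-1}}\bigg)^{m-1}\leq\bigg(\int_UG_{m-1}F_m\bigg)\prod_{j=2}^{m-1}S_j.
\end{equation}

\subsection*{Step III: The change of variables}
Unwinding \eqref{e:G}, we find that
\begin{equation}\label{e:chain}
\int_UG_{m-1}F_m=\int_{U^{m-1}}F_1(x_1)\bigg(\prod_{j=2}^{m-1}\mathbf 1_{x_{j-1}\sim_jx_j}\bigg)F_m(x_{m-1})\,\dd x_1\cdots\dd x_{m-1}.
\end{equation}
If $x_{j-1}\sim_jx_j$, then $B_j(x_j)-B_j(x_{j-1})\in[-\ell,\ell]^{d_j}$. The integrand is thus at most $h\circ\Psi_{\mathbf B}$, where
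\[
h(y_1,\ldots,y_m)=f_1(y_1)\bigg(\prod_{j=2}^{m-1}\mathbf 1_{[-\ell,\ell]^{d_j}}(y_j)\bigg)f_m(y_m).
\]
By \eqref{e:K}, \eqref{e:S} and \eqref{e:N}, the right-hand side of \eqref{e:holder} is at most
\[
K\bigg(\int f_1\bigg)\bigg(\int f_m\bigg)\prod_{j=2}^{m-1}(2\ell)^{d_j}S_j\leq2^{(m-1)d}K\prod_{j=1}^m\int f_j.
\]
This proves Proposition \ref{p:main}, and with it Theorem \ref{t:main}.\qed

\medskip
We finish with two by-products, neither of which is needed above.

\begin{remark}\label{r:sharp}
The factor $2^d$ in Proposition \ref{p:main} can be removed. Fix step functions $f_j$ as in Step I. Both \eqref{e:holder} and \eqref{e:chain} hold when the $\mathcal Q_j$ are arbitrary translates of the grids of sidelength $\ell$, with $S_j$ still defined by the sum in \eqref{e:S}. For every such translate,
\[
S_j\leq\ell^{-d_j}\int f_j^{(\ell)},\qquad\text{where}\quad f_j^{(\ell)}(y)=\sup_{z\in[-\ell,\ell]^{d_j}}f_j(y+z).
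\]
Insert this bound in \eqref{e:holder}, and average \eqref{e:chain} over independent, uniformly distributed translates of the grids. The probability that $y$ and $y+z$ share a cube of $\mathcal Q_j$ is $\prod_i(1-|z_i|/\ell)_+$. This function of $z$, which has integral $\ell^{d_j}$, now replaces $\mathbf 1_{[-\ell,\ell]^{d_j}}$ in the definition of $h$. Since $\int f_j^{(\ell)}\to\int f_j$ as $\ell\to0$, we obtain \eqref{e:BL} with $C=K^{\frac1{m-1}}$.
\end{remark}

\begin{remark}
The maps $B_j$ need not be differentiable. Let the $L_j$ be linear surjections satisfying \eqref{e:directsum}, and suppose that each $B_j-L_j$ is $\lambda$-Lipschitz on a Borel set $U\subseteq\R^d$, where $\theta:=2\lambda\|\Psi_{\mathbf L}^{-1}\|<1$. Then $\Psi_{\mathbf L}^{-1}\circ\Psi_{\mathbf B}$ has a $(1-\theta)^{-1}$-Lipschitz inverse on its image, and this inverse increases Lebesgue measure by a factor of at most $(1-\theta)^{-N}$. So \eqref{e:K} holds with $K=(1-\theta)^{-N}/D(\mathbf L)$. Applying Remark \ref{r:sharp} to bounded subsets of $U$ and using monotone convergence, we obtain \eqref{e:BL} with
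\[
C=(1-\theta)^{-d}D(\mathbf L)^{-\frac1{m-1}}.
\]
The case $U=\R^d$ and $\lambda=0$ is the sharp linear inequality \cite[Proposition 1.2]{BB}. For $C^1$ maps, $\theta\to0$ as $U$ shrinks to $x_0$, and we recover for these data the asymptotically sharp constant of \cite{CHV} and \cite{BBBCF}.
\end{remark}

\appendix
\section{Proof of Lemma \ref{l:det}}\label{a:det}

Replacing $L_j$ by $C_jL_j$, with $C_j$ invertible, multiplies both sides of the identity by $|\det C_j|$. We may therefore assume that each $L_j$ has orthonormal rows. Let the columns of $A_j$ be an orthonormal basis of $\ker L_j$, and let $A$ be the $d\times d$ matrix $(A_1\,|\cdots|\,A_m)$. Up to sign, $\star X_j(L_j)$ is the wedge product of the columns of $A_j$, and so $D(\mathbf L)=|\det A|$.

We compute in two ways the determinant of the map $T:(\R^d)^m\to\R^N\times\R^d$ given by
\[
T(v_1,\ldots,v_m)=(L_1v_1,\ldots,L_mv_m,\ v_1+\cdots+v_m).
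\]
After the orthogonal substitution $v_j=L_j^*y_j+A_jt_j$, it becomes
\[
(y,t)\mapsto\Big(y,\ \sum_{j=1}^mL_j^*y_j+At\Big),
\]
and hence $|\det T|=|\det A|$. After the substitution $x_j=v_1+\cdots+v_j$, which has determinant $1$, it becomes
\[
(x_1,\ldots,x_m)\mapsto\big(L_1x_1,\ L_2(x_2-x_1),\ \ldots,\ L_m(x_m-x_{m-1}),\ x_m\big).
\]
This map is block triangular. One diagonal block is $\Psi_{\mathbf L}$ with the sign of its last component reversed, and the other is the identity on $\R^d$. Hence $|\det\Psi_{\mathbf L}|=|\det T|=D(\mathbf L)$.\qed

\end{document}
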